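\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\parskip\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Sol}{\operatorname{Sol}}
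\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\col}[2]{\left[\begin{smallmatrix}#1\\ #2\end{smallmatrix}\right]}

\begin{document}

\title[Cauchy transforms and commutant lifting]
{Noncommutative Cauchy transforms and one-to-one descriptions of commutant liftings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Popescu showed that the solutions of the generalized noncommutative commutant
lifting ({\bf GNCL}) problem form the range of a linear fractional map $\cJ$
defined on a noncommutative Schur class. This map need not be one-to-one. We
prove that, unless its domain is a single point, $\cJ$ is one-to-one if and
only if an explicit linear equation built from the data has no nonzero
solution among the noncommutative Cauchy transforms. No hypothesis is placed on
the data. In one variable this answers a question of ter Horst on relaxed
commutant lifting. We also show that the question cannot be decided on the open
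unit ball of the Schur class, and we characterize the data sets with only one
solution.

We then give two one-to-one descriptions of all solutions, valid for every data
set. The first keeps Popescu's formula: each solution comes from exactly one
Schur function for which a Szeg\H o type inequality is an equality. The second
is by free choice sequences. Finally, for any number of variables, we exhibit a
data set whose solutions are not the bijective image of a full Schur class
under any linear fractional map of Redheffer type.
\end{abstract}

\maketitle

\section*{Introduction}

The commutant lifting theorem of Sarason \cite{Sa} and Sz.-Nagy--Foia\c s
\cite{SF} comes with a one-to-one description of all liftings, either by choice
sequences or by a linear fractional transformation of a Schur class
(\cite{ACF}, \cite{FF}). The theorem was extended to row contractions in
\cite{Po-iso}. In another direction, the lifting theorems of Treil--Volberg
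\cite{TV} and Biswas--Foia\c s--Frazho \cite{BFF} led to the \emph{relaxed}
commutant lifting theorem of Foia\c s--Frazho--Kaashoek \cite{FFK}, whose
solutions were studied in \cite{FHK1}, \cite{FHK2}, and \cite{LT}. Popescu
\cite{Po} combined the two directions in his {\bf GNCL} problem and found a
Schur type formula for all solutions. In this generality, different Schur
functions may produce the same lifting. Our purpose is to determine exactly when
this happens, and to restore a one-to-one description in all cases.

We first fix the notation. Hilbert spaces are separable. We write $\cY^{(n)}$ and
$X^{(n)}$ for the direct sum of $n$ copies of a space or an operator. If $X$ is
a contraction, then $D_X:=(I-X^*X)^{1/2}$ and $\cD_X:=\overline{\ran}\,D_X$. Let
$\FF_n^+$ be the set of words in the letters $1,\dots,n$, with empty word
$\emptyset$, and let $\tilde\alpha$ be the reverse of $\alpha$. For
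$\alpha=i_1\cdots i_k$ put $X_\alpha:=X_{i_1}\cdots X_{i_k}$ and
$X_\alpha^*:=(X_\alpha)^*$. The full Fock space $F^2$ has orthonormal basis
$\{e_\alpha\}_{\alpha\in\FF_n^+}$, and the creation operators are
$S_ie_\alpha:=e_{i\alpha}$ and $R_ie_\alpha:=e_{\alpha i}$. We use the same
letters for their ampliations to $\cY\otimes F^2$, and set
$Ey:=y\otimes e_\emptyset$.

The \emph{symbol} of a power series $\Theta=\sum_\alpha\Theta_{(\alpha)}Z_\alpha$
in noncommuting indeterminates is the map
$y\mapsto\sum_\alpha\Theta_{(\alpha)}y\otimes e_{\tilde\alpha}$. The Schur class
$\cS(\cY,\cY')$ consists of the series $K$ with coefficients in $B(\cY,\cY')$
which define free holomorphic functions with $\|K\|_\infty\le1$ on the
noncommutative unit ball. The formula
$\widetilde K(y\otimes e_\beta):=\sum_\alpha K_{(\alpha)}y\otimes e_{\beta\tilde\alpha}$
identifies it with the set of contractions $\cY\otimes F^2\to\cY'\otimes F^2$
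that intertwine $S_1,\dots,S_n$. This identification preserves norms and
products (see \cite{Po-hol}, \cite{Po}).

A \emph{data set} $\{A,T,V,C,Q\}$ consists of a row contraction
$T=[T_1,\dots,T_n]:\cH^{(n)}\to\cH$, its minimal isometric dilation
$V=[V_1,\dots,V_n]$, a contraction $A:\cX\to\cH$, and operators
$C_i,Q_i\in B(\cE_i,\cX)$ such that
$$
TA^{(n)}C=AQ\quad\text{and}\quad C^*C\le Q^*Q .
$$
Here $Q:=[Q_1,\dots,Q_n]$ and $C:=C_1\oplus\cdots\oplus C_n$ act on
$\cE:=\cE_1\oplus\cdots\oplus\cE_n$. We put $\Sigma:=(Q^*Q-C^*C)^{1/2}$ and
$\cD:=\cD_T$, and we take $V$ in its Sch\"affer form on
$\cH\oplus(\cD\otimes F^2)$. The {\bf GNCL} problem asks for the contractions $B$
with $P_\cH B=A$ and $V_iBC_i=BQ_i$ for $i=1,\dots,n$. For $n=1$ it is the relaxed
commutant lifting problem. Set
$$
\cU:=\cD_A,\qquad \cF:=\overline{D_AQ\cE},\qquad \cG:=\cU\ominus\cF,
$$
and define a contraction $\Omega=\col{\Omega_1}{\Omega_2}:\cF\to\cD\oplus\cU^{(n)}$ by
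$$
\Omega_1D_AQ=D_TA^{(n)}C,\qquad \Omega_2D_AQ=D_A^{(n)}C .
$$
For $K\in\cS(\cG,\cD_{\Omega^*})$, let $\cJ(K)$ be the symbol of
\begin{equation}\label{J}
\Theta=L\Big(I-\sum_{i=1}^nZ_iM_i\Big)^{-1},\quad\text{where}\quad
[L\ M_1\ \cdots\ M_n]^t:=\Omega P_\cF+D_{\Omega^*}KP_\cG .
\end{equation}
The main theorem of \cite{Po} says that the solutions are exactly the operators
$B=\col{A}{\cJ(K)D_A}$. We call $K$ a \emph{parameter} of this solution. If
$\cG=\{0\}$, there is one parameter and one solution.

The parameters of one given solution were described in \cite{FHK2} for $n=1$
and in \cite{Po} for all $n$. These papers also show that $\cJ$ is one-to-one in
the classical setting, where $C=I$ and $Q$ is a row isometry. The problem of
finding a necessary and sufficient condition for $\cJ$ to be one-to-one was
raised, for $n=1$, by ter Horst \cite[Introduction]{tH2}. He lists the known
sufficient conditions: $\cG=\{0\}$; $\Omega$ is a coisometry; $\Omega$ is an
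isometry and $\Omega_2$ has dense range. He settles the question for parameters
with $\|K\|_\infty<1$, assuming that $\Omega$ is an isometry and $\Omega_2P_\cF$ is
strongly stable \cite[Theorem 0.5]{tH2}. To our knowledge the general problem has
remained open, even for $n=1$.

In Section 1 we recall the results of \cite{Po} that we use, and restate one of
them in terms of operator ranges. In Section 2 we solve the problem for every
$n$ and every data set. We prove that, when $\cG\ne\{0\}$, the map $\cJ$ fails to
be one-to-one if and only if the equations
\begin{equation}\label{null}
u_\emptyset=0,\qquad
Q^*D_Au_\alpha-C^*(D_Au_{\alpha i})_{i=1}^n=\Sigma d_\alpha,\quad \alpha\in\FF_n^+,
\end{equation}
have a solution in which $(d_\alpha)$ is square summable and $(u_\alpha)$ is a
nonzero $\cU$-valued noncommutative Cauchy transform (Theorem \ref{criterion}).
For $n=1$ this means that
$$
(C^*-zQ^*)D_Ah\in\Sigma H^2(\cE)
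$$
for some nonzero $\cU$-valued function $h$ which is weakly in $H^2$. In that case
the solutions with infinitely many parameters are norm dense. When $\|A\|<1$,
the criterion reduces to a simple condition on $C$ and $Q$ alone.

In Section 3 we extend the uniqueness theorem of \cite{tH1} to row contractions.
We also treat the parameters with $\|K\|_\infty<1$ for all $n$, without the two
hypotheses of \cite{tH2}. One might expect these parameters to decide whether
$\cJ$ is one-to-one. We prove that they do if $n=1$ and one of the spaces $\cG$,
$\cD$, $\cD_{\Omega^*}$ is finite dimensional. They do not in general: there is a
counterexample with $n=1$, and for each $n\ge2$ there is one in which all three
spaces are finite dimensional.

In Section 4 we obtain a one-to-one form of Popescu's theorem for an arbitrary
data set (Theorem \ref{main}). If $\Gamma=\cJ(K)$, then
$$
\inf_{p\in\cG\otimes F^2,\ E^*p=g}\big(\|p\|^2-\|\widetilde Kp\|^2\big)
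\le\inf_{f\in\cF}\|D_\Gamma(g+f)\|^2,\qquad g\in\cG,
$$
and \emph{each solution has exactly one parameter for which equality holds for
all $g$}. We also parametrize the solutions bijectively by choice sequences. The
first description restricts the parameter, and the second is not linear
fractional. Theorem \ref{nogo} shows that some such concession is unavoidable.

\section{The parameters of a given solution}

This section collects what we need from \cite{Po}. We then show that the range
of the defect operator of a solution decides whether its parameter is unique.

Consider first any contraction
$\Omega=\col{\Omega_1}{\Omega_2}:\cF\to\cY\oplus\cU^{(n)}$, where $\cF$ is a closed
subspace of $\cU$. Put $\cG:=\cU\ominus\cF$, let $\Omega_{2,i}$ be the components of
$\Omega_2$, and set $N_i:=\Omega_{2,i}P_\cF$. We denote by $\Sol(\Omega)$ the convex
set of all contractions $\Gamma:\cU\to\cY\otimes F^2$ such that
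\begin{equation}\label{sol}
\Gamma f=E\Omega_1f+\sum_{i=1}^nS_i\Gamma\Omega_{2,i}f,\qquad f\in\cF .
\end{equation}
The following construction of the \emph{central solution} is standard (see
\cite{FFK} for $n=1$).

\begin{lemma}\label{central}
Exactly one operator $\Gamma_c:\cU\to\cY\otimes F^2$ satisfies
$\Gamma_c=E\Omega_1P_\cF+\sum_iS_i\Gamma_cN_i$, namely
$\Gamma_cx=\sum_\alpha\Omega_1P_\cF N_\alpha x\otimes e_{\tilde\alpha}$. It belongs to
$\Sol(\Omega)$ and vanishes on $\cG$.
\end{lemma}

\begin{proof}
Comparing coefficients, we see that the equation is equivalent to the formula.
Iterating the identity
\begin{equation}\label{energy}
\|x\|^2=\|\Omega_1P_\cF x\|^2+\|P_\cG x\|^2+\|D_\Omega P_\cF x\|^2+\sum_{i=1}^n\|N_ix\|^2,
\end{equation}
we find that the formula defines a contraction. Now restrict the equation to
$\cF$ and to $\cG$.
\end{proof}

If $\Gamma\in\Sol(\Omega)$, then the terms on the right of \eqref{sol} are
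orthogonal. Therefore
\begin{equation}\label{defect}
\|D_\Gamma f\|^2=\|D_\Gamma^{(n)}\Omega_2f\|^2+\|D_\Omega f\|^2,\qquad f\in\cF .
\end{equation}
Put $\cF_\Gamma:=\overline{D_\Gamma\cF}$ and $\cG_\Gamma:=\cD_\Gamma\ominus\cF_\Gamma$. By
\eqref{defect}, the formula $\Lambda D_\Gamma f:=D_\Gamma^{(n)}\Omega_2f$ defines a
contraction $\Lambda:\cF_\Gamma\to\cD_\Gamma^{(n)}$, with components $\Lambda_i$.

From now on $\Omega$ is the contraction attached to a data set. The next
statement combines Theorems 4.2 and 4.5 and Remarks 4.4 and 4.6 of \cite{Po} with
the reduction that precedes them.

\begin{theorem}[Popescu]\label{popescu}
The map $\Gamma\mapsto\col{A}{\Gamma D_A}$ is a bijection from $\Sol(\Omega)$ onto the
set of solutions of the {\bf GNCL} problem. Moreover:
\begin{enumerate}
\item[(i)] $\cJ$ maps $\cS(\cG,\cD_{\Omega^*})$ onto $\Sol(\Omega)$;
\item[(ii)] for each $\Gamma\in\Sol(\Omega)$, the set $\cJ^{-1}(\Gamma)$ is in bijection
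with $\cS(\cG_\Gamma,\cD_{\Lambda^*})$.
\end{enumerate}
\end{theorem}

Accordingly, we also call the elements of $\Sol(\Omega)$ solutions. Note that
$\cJ(0)=\Gamma_c$.

Expanding the norms and using $TA^{(n)}C=AQ$, one gets
$\|D_\Omega D_AQy\|=\|\Sigma y\|$ for $y\in\cE$. Hence $D_\Omega D_AQ=J\Sigma$, where $J$
is a partial isometry with initial space $\overline{\ran}\,\Sigma$ and final space
$\cD_\Omega$. Taking inner products with $D_AQy$, we see that, for $x\in\cU$,
$v\in\cU^{(n)}$, and $d\in\cE$,
\begin{equation}\label{translate}
P_\cF x-\Omega_2^*v=D_\Omega Jd\quad\Longleftrightarrow\quad
Q^*D_Ax-C^*D_A^{(n)}v=\Sigma d .
\end{equation}
We introduce the linear manifold
$$
\cV:=\{v\in\cU^{(n)}:\ \Omega_2^*v\in\ran D_\Omega\}
=\{v\in\cU^{(n)}:\ C^*D_A^{(n)}v\in\ran\Sigma\}.
$$

\begin{lemma}\label{coiso}
Let $X_j\in B(\cM,\cM_j)$, $j=0,1,2$, satisfy $X_0^*X_0=X_1^*X_1+X_2^*X_2$. On
$\overline{\ran}\,X_0$ define a contraction $\lambda$ and an isometry $\hat\lambda$ by
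$\lambda X_0=X_1$ and $\hat\lambda X_0=\col{X_1}{X_2}$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\lambda$ is not a coisometry onto $\cM_1$;
\item[(ii)] $\ker\hat\lambda^*$ contains a vector whose component in $\cM_1$ is nonzero;
\item[(iii)] $X_1^*w\in\ran X_2^*$ for some nonzero $w\in\cM_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $\lambda\lambda^*$ is the compression of the projection
$\hat\lambda\hat\lambda^*$ to $\cM_1$. It is the identity exactly when
$\cM_1\oplus0$ is orthogonal to $\ker\hat\lambda^*$. Finally, $w\oplus w'$ lies in
$\ker\hat\lambda^*$ exactly when $X_1^*w+X_2^*w'=0$.
\end{proof}

\begin{corollary}\label{ranges}
A solution $\Gamma$ has more than one parameter if and only if
$$
\cG\cap\ran D_\Gamma\ne\{0\}\quad\text{and}\quad\cV\cap(\ran D_\Gamma)^{(n)}\ne\{0\}.
$$
In this case it has infinitely many.
\end{corollary}

\begin{proof}
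The class $\cS(\cG_\Gamma,\cD_{\Lambda^*})$ is infinite if both spaces are nonzero, and
is a single point otherwise. The operator $D_\Gamma$ is injective on $\cD_\Gamma$,
and $x\in\cD_\Gamma$ belongs to $\cG_\Gamma$ exactly when $D_\Gamma x\in\cG$. So the
first condition says that $\cG_\Gamma\neq\{0\}$. By \eqref{defect} and Lemma
\ref{coiso}, we have $\cD_{\Lambda^*}\neq\{0\}$ exactly when
$\Omega_2^*D_\Gamma^{(n)}w\in\ran D_\Omega$ for some nonzero $w\in\cD_\Gamma^{(n)}$. This is
the second condition.
\end{proof}

We shall combine this with Douglas' lemma \cite{Do}: if $X^*X\le cY^*Y$, then
$\ran X^*\subset\ran Y^*$.

\section{Cauchy transforms and a characterization of one-to-one parametrizations}

In this section we decide, in terms of the data, whether $\cJ$ is one-to-one. We
then specialize the answer to the case $\|A\|<1$.

A family $u=(u_\alpha)_{\alpha\in\FF_n^+}$ in $\cU$ is a \emph{noncommutative Cauchy
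transform} if there are a row contraction $[W_1,\dots,W_n]$ on a Hilbert space
$\cM$, an operator $X\in B(\cU,\cM)$, and a vector $\xi\in\cM$ such that
\begin{equation}\label{cauchy}
u_\alpha=X^*W_\alpha^*\xi,\qquad\alpha\in\FF_n^+ .
\end{equation}
This class depends only on $\cU$ and $n$. For $n=1$ and $\cU=\CC$ it consists of
the coefficient sequences of Cauchy transforms of complex measures on the
circle. Free Cauchy transforms of a related kind occur in \cite{JM}. By
\cite{Po-disc} and the representation theorem for completely bounded maps
\cite{Pa}, condition \eqref{cauchy} says that
$S_\alpha\mapsto\ip{\cdot}{u_\alpha}$ extends to a completely bounded map from the
noncommutative disc algebra to $B(\cU,\CC)$. We shall not need this fact.

We call $u$ a \emph{null series} of the data set if \eqref{null} holds for some
square summable family $(d_\alpha)$ in $\cE$. By \eqref{translate}, this means that
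$u_\emptyset=0$ and
\begin{equation}\label{null2}
P_\cF u_\alpha=\sum_{i=1}^n\Omega_{2,i}^*u_{\alpha i}+D_\Omega d_\alpha,\qquad\alpha\in\FF_n^+,
\end{equation}
for some square summable family $(d_\alpha)$ in $\cD_\Omega$. An analytic function
$h:\DD\to\cU$ is \emph{weakly in $H^2$} if $\ip{h(\cdot)}{x}\in H^2$ for all $x\in\cU$.

\begin{theorem}\label{criterion}
For any data set with $\cG\ne\{0\}$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\cJ$ is not one-to-one;
\item[(ii)] some nonzero null series is a noncommutative Cauchy transform;
\item[(iii)] there is a positive operator $P\in B(\cU)$ such that
$\cV\cap(\ran P^{1/2})^{(n)}\ne\{0\}$ and
\begin{equation}\label{sub}
\ip{Pf}{f}\le\ip{P^{(n)}\Omega_2f}{\Omega_2f}+\|D_\Omega f\|^2,\qquad f\in\cF;
\end{equation}
\item[(iv)] the solutions with infinitely many parameters are norm dense in
$\Sol(\Omega)$.
\end{enumerate}
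If $n=1$, these conditions are also equivalent to the following:
\begin{enumerate}
\item[(v)] $(C^*-zQ^*)D_Ah\in\Sigma H^2(\cE)$ for some nonzero $h:\DD\to\cU$ which is
weakly in $H^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Let $\Gamma$ have more than one parameter. By Theorem
\ref{popescu}, $\Lambda$ is not a coisometry. Consider the isometry
$$
\hat\Lambda:\cF_\Gamma\to\cD_\Gamma^{(n)}\oplus\cD_\Omega,\qquad
\hat\Lambda D_\Gamma f:=D_\Gamma^{(n)}\Omega_2f\oplus D_\Omega f .
$$
By Lemma \ref{coiso}, $\ker\hat\Lambda^*$ contains a unit vector $w\oplus w'$ with
$w\ne0$. On $\cM:=\CC\oplus\cD_\Gamma$ define
$$
Y(c\oplus x):=c(w\oplus w')+\hat\Lambda P_{\cF_\Gamma}x .
$$
The two terms are orthogonal, so $Y$ is a contraction, and
$\hat\Lambda^*Y(c\oplus x)=P_{\cF_\Gamma}x$. Write $Ym=(W_i^*m)_{i=1}^n\oplus Y_0m$, and
regard each $W_i^*$ as an operator on $\cM$ with range in $0\oplus\cD_\Gamma$. Then
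$[W_1,\dots,W_n]$ is a row contraction. Put
$$
\xi:=1\oplus0,\quad Xx:=0\oplus D_\Gamma x,\quad m_\alpha:=W_\alpha^*\xi,\quad
u_\alpha:=X^*m_\alpha,\quad d_\alpha:=Y_0m_\alpha .
$$
Then $u$ is a Cauchy transform, $u_\emptyset=0$, and
$(u_i)_{i=1}^n=D_\Gamma^{(n)}w\ne0$. Since $Ym_\alpha=(m_{\alpha i})_i\oplus d_\alpha$, we
have $\|d_\alpha\|^2+\sum_i\|m_{\alpha i}\|^2\le\|m_\alpha\|^2$. Summation gives
$\sum_\alpha\|d_\alpha\|^2\le1$. Finally, for $f\in\cF$,
$$
\ip{f}{u_\alpha}=\ip{D_\Gamma f}{\hat\Lambda^*Ym_\alpha}
=\sum_{i=1}^n\ip{\Omega_{2,i}f}{u_{\alpha i}}+\ip{D_\Omega f}{d_\alpha},
$$
which is \eqref{null2}.

(ii)$\Rightarrow$(iii). Let $u\neq0$ satisfy $u_\emptyset=0$, \eqref{cauchy}, and
\eqref{null2}. We first realize $u$ and $d$ on one space. Replace $\cM$, $W_i$,
$X$, $\xi$ by
$$
\cM\oplus(\cD_\Omega\otimes F^2),\qquad W_i\oplus S_i,\qquad\col{X}{0},\qquad
\xi\oplus\sum_\alpha d_\alpha\otimes e_\alpha,
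$$
and define $Y:=\col{0}{E}$ on $\cD_\Omega$. Then $[W_1,\dots,W_n,Y]$ is a
contraction. With $m_\alpha:=W_\alpha^*\xi$ we have $u_\alpha=X^*m_\alpha$,
$d_\alpha=Y^*m_\alpha$, and $m_{\alpha i}=W_i^*m_\alpha$. Thus \eqref{null2} says that
$$
Xf-\sum_{i=1}^nW_iX\Omega_{2,i}f-YD_\Omega f
$$
is orthogonal to every $m_\alpha$, for each $f\in\cF$. Let $P_0$ be the projection
onto the closed span of the $m_\alpha$. This space is invariant under each
$W_i^*$, so $P_0W_i=P_0W_iP_0$. Setting $X_0:=P_0X$, we obtain
$$
X_0f=P_0\Big(\sum_{i=1}^nW_iX_0\Omega_{2,i}f+YD_\Omega f\Big),\qquad f\in\cF .
$$
Hence $P:=X_0^*X_0$ satisfies \eqref{sub}. Every $u_\alpha=X_0^*m_\alpha$ lies in
$\ran X_0^*=\ran P^{1/2}$. Since $u\ne0$ and $u_\emptyset=0$, there is a word
$\alpha$ with $u_\alpha=0$ and $v:=(u_{\alpha i})_{i=1}^n\ne0$. By \eqref{null2},
$v\in\cV$.

(iii)$\Rightarrow$(iv). Inequality \eqref{sub} is preserved when $P$ is multiplied
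by a number in $(0,1]$, so we may assume that $P\le I$. We use $I-P$ as a weight,
in the manner of \cite{BFF}. Put $H:=(I-P)^{1/2}$. By \eqref{sub},
$$
\|Hf\|^2\ge\|\Omega f\|^2-\ip{P^{(n)}\Omega_2f}{\Omega_2f}
=\|\Omega_1f\|^2+\|H^{(n)}\Omega_2f\|^2,\qquad f\in\cF .
$$
So $Hf\mapsto\Omega_1f\oplus H^{(n)}\Omega_2f$ extends to a contraction on
$\overline{H\cF}\subset\cU$. Let $\Gamma'$ be its central solution, given by Lemma
\ref{central}. Then $\Gamma_1:=\Gamma'H$ satisfies \eqref{sol} and
$I-\Gamma_1^*\Gamma_1\ge P$. For any solution $\Gamma$ and $0<t<1/2$, put
$$
\Gamma_t:=(1-2t)\Gamma+t\Gamma_1+t\Gamma_c\in\Sol(\Omega).
$$
Since $\Gamma_c=\Gamma_cP_\cF$, we have $D_{\Gamma_c}^2\ge P_\cG$. By convexity of the
squared norm,
$$
D_{\Gamma_t}^2\ge tD_{\Gamma_1}^2+tD_{\Gamma_c}^2\ge t(P+P_\cG).
$$
Therefore $\ran D_{\Gamma_t}$ contains both $\cG$ and $\ran P^{1/2}$. By Corollary
\ref{ranges}, $\Gamma_t$ has infinitely many parameters. As $t\to0$, it tends to
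$\Gamma$ in norm.

The implication (iv)$\Rightarrow$(i) is obvious.

Now let $n=1$, and index words by their length. Put $u_0=0$ and
$h(z)=\sum_{k\ge0}u_{k+1}z^k$. Then $u$ is a null series exactly when
$(C^*-zQ^*)D_Ah\in\Sigma H^2(\cE)$. In the proof of (i)$\Rightarrow$(ii), the range of
$W^*$ is orthogonal to the unit vector $\xi$. Hence
$\|Wm\|^2+|\ip{m}{\xi}|^2\le\|m\|^2$ for $m\in\cM$, and so
$$
\sum_{k\ge0}|\ip{x}{u_k}|^2=\sum_{k\ge0}|\ip{W^kXx}{\xi}|^2\le\|Xx\|^2,\qquad x\in\cU .
$$
Thus (i) implies (v). Conversely, if $h$ is weakly in $H^2$, then
$Xx:=(\ip{x}{u_k})_{k\ge0}$ is bounded from $\cU$ to $\ell^2$, by the closed graph
theorem. Now \eqref{cauchy} holds with $W$ the backward shift and
$\xi=(1,0,0,\dots)$. Thus (v) implies (ii).
\end{proof}

\begin{corollary}\label{strict}
Let $\lambda:\overline{\ran}\,Q\to\cX^{(n)}$ be the contraction defined by
$\lambda Q=C$. If $Q$ has dense range or $\lambda$ is a coisometry, then $\cJ$ is
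one-to-one. If $\|A\|<1$, the converse holds.
\end{corollary}

\begin{proof}
By Lemma \ref{coiso}, $\lambda$ is a coisometry exactly when $C^*w\in\ran\Sigma$
forces $w=0$. In that case $\cV=\{0\}$. If $Q$ has dense range, then $\cG=\{0\}$. In
both cases $\cJ$ is one-to-one, by Corollary \ref{ranges}.

Suppose that $\|A\|<1$ and neither condition holds. Since $D_A$ is invertible,
$\cG\ne\{0\}$ and $\cV\ne\{0\}$. For $P:=D_A^{-2}$ and $f=D_AQy$, inequality
\eqref{sub} reads $\|Qy\|^2\le\|Cy\|^2+\|\Sigma y\|^2$, which is true. As $P$ is
invertible, condition (iii) of Theorem \ref{criterion} holds.
\end{proof}

For instance, in the Treil--Volberg setting $C=I$ with $\|A\|<1$, the map $\cJ$ is
one-to-one if and only if $Q$ is onto or is a row isometry.

\section{The central solution and the open unit ball of the Schur class}

Here we study one Schur function attached to the central solution. It governs
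both the uniqueness of the solution and the behavior of $\cJ$ at parameters of
norm less than one. We then examine whether it also governs the injectivity
of $\cJ$.

Let $\Theta_c$ be the power series with symbol $\Gamma_c$, and put
$$
\Xi:=[I,\ \Theta_cZ_1,\ \dots,\ \Theta_cZ_n]\,D_{\Omega^*}|_{\cD_{\Omega^*}} .
$$
For $n=1$ this is the Redheffer coefficient $\Phi_{2,1}$ of \cite{tH1}, \cite{tH2}.

\begin{lemma}\label{Xi}
The series $\Xi$ belongs to $\cS(\cD_{\Omega^*},\cD)$, and
$\widetilde\Xi\,\widetilde\Xi^*=I-\Gamma_c\Gamma_c^*$. Moreover, $\cJ(K)=\Gamma_c$ if and
only if $\Xi K=0$.
\end{lemma}

\begin{proof}
Put $X:=[E,S_1\Gamma_c,\dots,S_n\Gamma_c]$. Then $\Gamma_c=X\Omega P_\cF$, and the symbol
of $\Xi$ is $\sigma:=XD_{\Omega^*}$. So $\Gamma_c\Gamma_c^*+\sigma\sigma^*=XX^*$. Since
$EE^*+\sum_iS_iS_i^*=I$, this gives
$$
I-\Gamma_c\Gamma_c^*=\sigma\sigma^*+\sum_{i=1}^nS_i(I-\Gamma_c\Gamma_c^*)S_i^* .
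$$
By iteration, $I-\Gamma_c\Gamma_c^*=\sum_\alpha S_\alpha\sigma\sigma^*S_\alpha^*$ in the
strong topology. As $\widetilde\Xi$ is the row $[S_\alpha\sigma]_\alpha$, the first
assertion follows. Next, \eqref{J} is equivalent to
$$
\Theta=[I,\Theta Z_1,\dots,\Theta Z_n](\Omega P_\cF+D_{\Omega^*}KP_\cG),
$$
and $\Theta_c$ satisfies this equation when $K=0$. So it satisfies the equation
for a given $K$ exactly when $\Xi K=0$.
\end{proof}

For $n=1$, the next result is due to ter Horst \cite[Theorem 0.1]{tH1}.

\begin{corollary}\label{unique}
The {\bf GNCL} problem has exactly one solution if and only if $\cG=\{0\}$ or
$\Omega_1P_\cF N_\alpha:\cU\to\cD$ is a coisometry for every $\alpha\in\FF_n^+$.
\end{corollary}

\begin{proof}
By Lemma \ref{Xi}, uniqueness means that $\Xi K=0$ for all $K$. Taking $K$
constant, we see that this holds exactly when $\cG=\{0\}$ or $\Xi=0$. Now $\Xi=0$
exactly when the positive operator $I-\Gamma_c\Gamma_c^*$ vanishes, that is, when its
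diagonal blocks $I-(\Omega_1P_\cF N_\alpha)(\Omega_1P_\cF N_\alpha)^*$ all vanish.
\end{proof}

The following theorem extends \cite[Theorem 0.5]{tH2}. Its proof is related to
the harmonic maximum principles of \cite{Bi} and \cite{tH2}.

\begin{theorem}\label{open}
Let $\cG\ne\{0\}$, and let $K\in\cS(\cG,\cD_{\Omega^*})$ satisfy $\|K\|_\infty<1$. Then
$K$ is the only parameter of $\cJ(K)$ if and only if $\widetilde\Xi$ is injective.
\end{theorem}

\begin{proof}
First let $K=0$. If $\widetilde\Xi$ is injective, then $\Gamma_c$ has no other
parameter, by Lemma \ref{Xi}. Otherwise $\cM:=\ker\widetilde\Xi$ is a nonzero
subspace invariant under $S_1,\dots,S_n$. It differs from $\bigoplus_iS_i\cM$,
because $\sum_{|\alpha|=k}S_\alpha S_\alpha^*\to0$ strongly. Choose unit vectors
$x\in\cM\ominus\bigoplus_iS_i\cM$ and $g'\in\cG$. The vectors $S_\alpha x$ are
orthonormal, so $g\otimes e_\alpha\mapsto\ip{g}{g'}S_\alpha x$ defines a nonzero Schur
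function $K'$ with $\Xi K'=0$. This is a second parameter of $\Gamma_c$.

Now let $r:=\|K\|_\infty\in(0,1)$, and put $\Gamma(\zeta):=\cJ(\zeta K/r)$ for
$\zeta\in\DD$. These operators are contractions whose coefficients are polynomials
in $\zeta$, so $\Gamma(\cdot)$ is holomorphic. For $\|x\|=1$ and $\|y\|\le1$, apply
Harnack's inequality to $1-\operatorname{Re}\ip{\Gamma(\zeta)x}{y}$ and take the infimum
over $y$. With $c:=(1+r)/(1-r)$ we get
$$
c^{-1}(1-\|\Gamma_cx\|)\le1-\|\cJ(K)x\|\le c\,(1-\|\Gamma_cx\|).
$$
Hence each of $D_{\cJ(K)}^2$ and $D_{\Gamma_c}^2$ is at most $2c$ times the other.
Therefore $\ran D_{\cJ(K)}=\ran D_{\Gamma_c}$, and Corollary \ref{ranges} reduces the
assertion to the case $K=0$.
\end{proof}

\begin{theorem}\label{finite}
Let $n=1$ and $\cG\ne\{0\}$, and suppose that one of $\cG$, $\cD$, $\cD_{\Omega^*}$ is
finite dimensional. Then $\cJ$ is one-to-one if and only if $\widetilde\Xi$ is
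injective. If $\dim\cD<\infty$, this holds if and only if $\Xi(z)$ is injective for
some $z\in\DD$.
\end{theorem}

\begin{proof}
If $\cJ$ is one-to-one, then $\widetilde\Xi$ is injective by Theorem \ref{open}.
Suppose that $\cJ$ is not one-to-one. Take $h=\sum_{k\ge0}u_{k+1}z^k$ as in Theorem
\ref{criterion}(v), put $u_0=0$, and let $(d_k)$ be as in \eqref{null2}. The
sequence $(u_k)$ is bounded. The unitary Julia operator
$$
\begin{bmatrix}\Omega^*&D_\Omega\\ D_{\Omega^*}&-\Omega\end{bmatrix}:
(\cD\oplus\cU)\oplus\cD_\Omega\to\cF\oplus\cD_{\Omega^*}
$$
maps $(0\oplus u_{k+1})\oplus d_k$ to $P_\cF u_k\oplus x_k$, where
$x_k:=D_{\Omega^*}(0\oplus u_{k+1})-\Omega d_k$. Put $x:=\sum_kx_kz^k$. Applying the
adjoint of the Julia operator, we get
$$
0\oplus h=z\,\Omega P_\cF h+D_{\Omega^*}x .
$$
If $x=0$, then $h=zN_1h$ and hence $h=0$. So $x\ne0$. Multiplying the last
identity by $[I,z\Theta_c]$ gives $z\Theta_ch=z\Theta_ch+\Xi x$, that is, $\Xi x=0$.

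The function $x$ is weakly in $H^2$, so it lies in $H^2(\cD_{\Omega^*})$ if
$\dim\cD_{\Omega^*}<\infty$. Unitarity also gives
$$
\sum_{k<m}\|x_k\|^2=\|u_m\|^2+\sum_{k<m}\big(\|d_k\|^2+\|P_\cG u_k\|^2\big),
$$
and the right side is bounded in $m$ if $\dim\cG<\infty$. In both cases
$\widetilde\Xi$ is not injective.

Finally, let $\dim\cD<\infty$. If some $\Xi(z)$ is injective, then $\Xi$ is a finite
matrix with a nonzero minor of order $\dim\cD_{\Omega^*}$. So $\widetilde\Xi$ is
injective, and $\cJ$ is one-to-one by the case already treated. If no $\Xi(z)$ is
injective, then finitely many columns of $\Xi$ are linearly dependent over the
quotient field of $H^\infty$. Clearing denominators, we obtain a nonzero vector in
$\ker\widetilde\Xi$, and so $\cJ$ is not one-to-one.
\end{proof}

Neither the restriction to one variable nor the finiteness assumption can be
dropped.

\begin{theorem}\label{examples}
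For every $n\ge1$ there is a data set with $C^*C=Q^*Q$ such that $\widetilde\Xi$ is
injective and $\cJ$ is not one-to-one. For $n=1$ one can arrange that
$\|\Omega_2\|=1/2$. For $n\ge2$ one can arrange that $\dim\cG=1$, $\dim\cD=n$, and
$\dim\cD_{\Omega^*}=2n-1$.
\end{theorem}

\begin{proof}
In both constructions $T=0$, $\cX=\cH\oplus\cU$, $A=[I,0]$, and $\ran Q\subset\cU$.
Then $TA^{(n)}C=0=AQ$, $\cD=\cH^{(n)}$, and $\cD_A=\cU$. Up to a reordering of the
summands, $\Omega$ is the isometry $Qy\mapsto Cy$, so $\cV=\ker\Omega_2^*$. If
$N_\alpha x=0$ for all long words $\alpha$, then \eqref{energy} gives
\begin{equation}\label{Dc}
\|D_{\Gamma_c}x\|^2=\sum_\alpha\|P_\cG N_\alpha x\|^2 .
\end{equation}
In each case we shall find $v\in\cU$ with $\cV\subset(\CC v)^{(n)}$, and vectors $x_m$ with
\begin{equation}\label{test}
\ip{x_m}{v}=m=\|D_{\Gamma_c}x_m\|^2,\qquad m\ge1 .
\end{equation}
This forces $v\notin\ran D_{\Gamma_c}$. By Corollary \ref{ranges} and Theorem
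\ref{open}, $\widetilde\Xi$ is then injective.

\emph{The case $n=1$.} Let $\cH=\cU$ have orthonormal basis
$\{\epsilon_{j,k}\}_{j,k\ge0}$, and let $S\epsilon_{j,k}:=\epsilon_{j,k+1}$. Put
$$
v:=\sum_{j\ge0}2^{-j}\epsilon_{j,j},\qquad\cE:=\cU\ominus\CC v,\qquad
Cy:=\tfrac{\sqrt3}{2}y\oplus\tfrac12y,\qquad Qy:=0\oplus Sy .
$$
Then $\cG=\ker S^*\oplus\CC Sv$, $N_1=\frac12P_\cE S^*$, and $\cV=\CC v$. For
$x_m:=\sum_{j<m}2^j\epsilon_{j,j}$ we have
$N_1^kx_m=\sum_{k\le j<m}2^{j-k}\epsilon_{j,j-k}$. Hence $P_\cG N_1^kx_m=\epsilon_{k,0}$
for $k<m$, and \eqref{Dc} yields \eqref{test}.

On the other hand, the vectors $(2S^*)^kv=\sum_{j\ge k}2^{k-j}\epsilon_{j,j-k}$ are
mutually orthogonal and have the same norm. So $h(z):=\sum_kz^k(2S^*)^kv$ is weakly
in $H^2$, and
$$
(C^*-zQ^*)D_Ah=\tfrac12P_\cE(I-2zS^*)h=\tfrac12P_\cE v=0 .
$$
By Theorem \ref{criterion}, $\cJ$ is not one-to-one.

\emph{The case $n\ge2$.} Let $\cB$ be the local Dirichlet space at the point $1$
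(see \cite{RS}). It consists of the functions $b=c+(z-1)f$ with $c\in\CC$ and
$f\in H^2$, normed by $\|b\|^2:=\|b\|_{H^2}^2+\|f\|_{H^2}^2$. The functional
$b(1):=c$ is bounded. Since $zb=c+(z-1)(c+zf)$, we have
$$
\|zb\|^2=\|b\|^2+|b(1)|^2\quad\text{and}\quad\cB=\CC1\oplus z\cB .
$$
Let $\cH:=\CC$ and $\cU:=\cB\oplus\ell^2$, and define $v\in\cU$ by
$\ip{b\oplus l}{v}=b(1)$. Put $\cE_1:=\cU$, and $\cE_i:=\cU\ominus\CC v$ for $i\ge2$.
Choose isometries $J_1:\ell^2\to\ell^2$ and $J_i:\cE_i\to\ell^2$, $i\ge2$, whose ranges
are orthogonal and together span $\ell^2$. Define $C_i:\cE_i\to\CC\oplus\cU$ and
$Q_i:\cE_i\to\cU$ by
$$
C_iy:=\ip{y}{v}\oplus y,\qquad Q_1(b\oplus l):=zb\oplus J_1l,\qquad
Q_iy:=0\oplus J_iy\quad(i\ge2).
$$
Then $C^*C=Q^*Q$, $\cG=\CC1$, and $\cV=0\oplus(\CC v)^{(n-1)}$. The range of $C$ has
codimension $2n-1$, and this is the dimension of $\cD_{\Omega^*}$. On the
polynomials in $\cB$, the operator $N_1$ is the backward shift, and $N_i=0$ for
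$i\ge2$. So \eqref{Dc} yields \eqref{test} for $x_m:=1+z+\cdots+z^{m-1}$.

Finally, if $f=\sum_iQ_iy_i$, then $\ip{f}{v}=\ip{y_1}{v}=\ip{\Omega_{2,1}f}{v}$. Hence
$P:=\ip{\cdot}{v}v$ satisfies condition (iii) of Theorem \ref{criterion}, and $\cJ$ is
not one-to-one.
\end{proof}

The first example satisfies the hypotheses of \cite[Theorem 0.5]{tH2}. Thus that
theorem does not extend from the open to the closed unit ball.

\section{One-to-one descriptions of all solutions}

We now remove the redundancy from Theorem \ref{popescu}, for an arbitrary data
set. We first single out one parameter of each solution, and then give a free
parametrization by choice sequences. We end by showing that a full Schur class
cannot always be used.

For $K\in\cS(\cG,\cD_{\Omega^*})$ and $\Gamma\in\Sol(\Omega)$, define positive operators
$\Pi(K)$ and $\Upsilon(\Gamma)$ on $\cG$ by
\begin{align*}
\ip{\Pi(K)g}{g}&:=\inf\{\|D_{\widetilde K}p\|^2:\ p\in\cG\otimes F^2,\ E^*p=g\},\\
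\ip{\Upsilon(\Gamma)g}{g}&:=\inf_{f\in\cF}\|D_\Gamma(g+f)\|^2=\|P_{\cG_\Gamma}D_\Gamma g\|^2 .
\end{align*}
Since $P_{\cG_\Gamma}D_\Gamma\cG$ is dense in $\cG_\Gamma$, we have $\Upsilon(\Gamma)=0$
exactly when $\cG_\Gamma=\{0\}$. The operator $\Pi(K)$ is the prediction-error
operator of $I-\widetilde K^*\widetilde K$. Such operators are used in \cite{FFGK} and
\cite{Po-ent} to distinguish the central lifting among all liftings. We use them
to distinguish one parameter among those of a fixed lifting. The next lemma is a
form of the factorization by a maximal outer factor (cf.\ \cite{Po-ent}).

\begin{lemma}\label{outer}
For each $K\in\cS(\cG,\cD_{\Omega^*})$ there is $O\in\cS(\cG,\cG)$ such that $\col{K}{O}$
is a Schur function and $O(0)=\Pi(K)^{1/2}$. Conversely, whenever $\col{K}{O}$ is a
Schur function, $O(0)^*O(0)\le\Pi(K)$.
\end{lemma}

\begin{proof}
Write $D:=D_{\widetilde K}$. Since $\widetilde K$ intertwines the $S_i$, the formula
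$U_iDp:=DS_ip$ defines isometries with orthogonal ranges on $\cD_{\widetilde K}$. Let
$\cL:=\bigcap_i\ker U_i^*$. Its orthogonal complement is the closure of
$D\ker E^*$, so $\ip{\Pi(K)g}{g}=\|P_\cL DEg\|^2$. Choose a contraction
$Y:\cL\to\cG$ with $YP_\cL DE=\Pi(K)^{1/2}$, and put
$$
\widetilde Op:=\sum_\alpha YP_\cL U_\alpha^*Dp\otimes e_\alpha .
$$
The spaces $U_\alpha\cL$ are mutually orthogonal, so $\|\widetilde Op\|\le\|Dp\|$. Also
$\widetilde OS_i=S_i\widetilde O$ and $O(0)=E^*\widetilde OE=\Pi(K)^{1/2}$. The converse
follows from $\|O(0)E^*p\|\le\|\widetilde Op\|\le\|Dp\|$.
\end{proof}

\begin{theorem}\label{main}
For any data set and any $K\in\cS(\cG,\cD_{\Omega^*})$ we have
$\Pi(K)\le\Upsilon(\cJ(K))$. The map
$$
K\mapsto\begin{bmatrix}A\\ \cJ(K)D_A\end{bmatrix}
$$
is a bijection from $\{K\in\cS(\cG,\cD_{\Omega^*}):\ \Pi(K)=\Upsilon(\cJ(K))\}$ onto the set
of all solutions of the {\bf GNCL} problem.
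\end{theorem}

\begin{proof}
We enlarge the data. Replace $T$ by $T\oplus0$ on $\cH\oplus\cG$ and $A$ by
$\col{A}{0}$, and keep $C$ and $Q$. We mark the new objects with a hat. The spaces
$\cU$, $\cF$, $\cG$ and the operator $\Omega_2$ do not change. With $\cW:=\cG^{(n)}$,
we have
$$
\hat\cD=\cD\oplus\cW,\qquad\hat\Omega_1=\col{\Omega_1}{0},\qquad
D_{\hat\Omega^*}=D_{\Omega^*}\oplus I_\cW .
$$
We regard $\cG$ as the first summand of $\cW$. The new parameters are the Schur
functions $\col{K}{O}$ in which $O$ has coefficients in $B(\cG,\cW)$. By \eqref{J},
\begin{equation}\label{hatJ}
\hat\cJ\big(\col{K}{O}\big)=\col{\cJ(K)}{\Gamma'},\qquad\text{where}\quad
E^*\Gamma'=O(0)P_\cG .
\end{equation}
Take $O$ from Lemma \ref{outer} and put $\Gamma:=\cJ(K)$. The operator in
\eqref{hatJ} is a contraction. So, for $g\in\cG$ and $f\in\cF$,
$$
\|\Pi(K)^{1/2}g\|=\|E^*\Gamma'(g+f)\|\le\|D_\Gamma(g+f)\| .
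$$
This proves the inequality.

Now fix $\Gamma\in\Sol(\Omega)$ and write $\Upsilon:=\Upsilon(\Gamma)$. We claim that there
is exactly one $\Gamma'$ such that
\begin{equation}\label{claim}
\hat\Gamma:=\col{\Gamma}{\Gamma'}\in\Sol(\hat\Omega)\quad\text{and}\quad
E^*\Gamma'=\Upsilon^{1/2}P_\cG .
\end{equation}
Let $Y:\cG_\Gamma\to\cW$ be the isometry with
$YP_{\cG_\Gamma}D_\Gamma=\Upsilon^{1/2}P_\cG$. The operator $\hat\Gamma$ is a contraction
exactly when $\Gamma'=\Gamma''D_\Gamma$ for a contraction
$\Gamma'':\cD_\Gamma\to\cW\otimes F^2$. In terms of $\Gamma''$, the remaining conditions
in \eqref{claim} are
$$
\Gamma''|_{\cF_\Gamma}=\sum_{i=1}^nS_i\Gamma''\Lambda_i\quad\text{and}\quad
E^*\Gamma''=YP_{\cG_\Gamma}.
$$
Since $Y$ is an isometry and $\Gamma''$ is a contraction, the second condition
forces $\Gamma''|_{\cG_\Gamma}=EY$. So the two conditions together are equivalent to
$$
\Gamma''=EYP_{\cG_\Gamma}+\sum_{i=1}^nS_i\Gamma''\Lambda_iP_{\cF_\Gamma}.
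$$
Apply Lemma \ref{central} to the contraction
$\col{YP_{\cG_\Gamma}}{\Lambda P_{\cF_\Gamma}}$, which is defined on all of $\cD_\Gamma$. It
shows that this equation has exactly one solution, and that the solution is a
contraction. The claim follows.

For this $\hat\Gamma$ we have
$\|D_{\hat\Gamma}(g+f)\|^2\le\|D_\Gamma(g+f)\|^2-\ip{\Upsilon g}{g}$. The infimum of the
right side over $f\in\cF$ is zero, so $\cG_{\hat\Gamma}=\{0\}$. By Theorem
\ref{popescu}, $\hat\Gamma$ has exactly one parameter $\col{K}{O}$. By \eqref{hatJ},
$\cJ(K)=\Gamma$ and $O(0)=\Upsilon^{1/2}$. Lemma \ref{outer} gives $\Pi(K)\ge\Upsilon$, and
hence $\Pi(K)=\Upsilon$.

Suppose that also $\cJ(K_1)=\Gamma$ and $\Pi(K_1)=\Upsilon$. Choose $O_1$ for $K_1$ by
Lemma \ref{outer}. By \eqref{hatJ}, the operator $\hat\cJ(\col{K_1}{O_1})$ satisfies
\eqref{claim}, so it equals $\hat\Gamma$. Since $\hat\Gamma$ has only one parameter,
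$K_1=K$.
\end{proof}

In particular, Theorem \ref{criterion} also decides when the equality
$\Pi(K)=\Upsilon(\cJ(K))$ holds for all $K$. In the simplest case, $n=1$,
$\cU=\cD=\CC$, and $\cF=\{0\}$, Theorem \ref{main} and Szeg\H o's theorem give the
following. Each $\theta$ in the unit ball of $H^2$ has exactly one representation
$\theta=a/(1-zb)$ with $a,b\in H^\infty$, $|a|^2+|b|^2\le1$, and
$$
\exp\frac1{2\pi}\int_0^{2\pi}\log\big(1-|a(e^{it})|^2-|b(e^{it})|^2\big)\,dt=1-\|\theta\|_2^2 .
$$

We turn to a description with free parameters. It follows the method of one-step
liftings, used in the classical setting in \cite{ACF} and, for row contractions,
in \cite{Po-int}. Start with $\Omega^{[0]}:=\Omega$. Suppose that a contraction
$\Omega^{[k]}:\cF_k\to\cY_k\oplus\cU_k^{(n)}$, with $\cF_k\subset\cU_k$, has been
constructed. Write $\omega_k$ for its first component and put
$\cG_k:=\cU_k\ominus\cF_k$. Choose an \emph{arbitrary} contraction
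$\gamma_k:\cG_k\to\cD_{\omega_k^*}$, and set
\begin{equation}\label{Lk}
L_k:=\omega_kP_{\cF_k}+D_{\omega_k^*}\gamma_kP_{\cG_k}:\cU_k\to\cY_k .
\end{equation}
By Douglas' lemma, \eqref{Lk} produces each contractive extension of $\omega_k$
exactly once. Define $\cU_{k+1}:=\cD_{L_k}$, $\cF_{k+1}:=\overline{D_{L_k}\cF_k}$,
$\cY_{k+1}:=\cY_k^{(n)}$, and
$$
\Omega^{[k+1]}D_{L_k}f:=L_k^{(n)}\Omega_2^{[k]}f\oplus D_{L_k}^{(n)}\Omega_2^{[k]}f,\qquad f\in\cF_k .
$$
This is again a contraction, since
$\|\Omega_2^{[k]}f\|\le\|D_{\omega_k}f\|=\|D_{L_k}f\|$. We call any sequence
$(\gamma_k)_{k\ge0}$ obtained in this way a \emph{choice sequence}.

For $f\in\cF_k$ and $g\in\cG_k$, the Julia operator of $\omega_k$ gives
$$
\|D_{L_k}(f+g)\|^2=\|D_{\omega_k}f-\omega_k^*\gamma_kg\|^2+\|D_{\gamma_k}g\|^2 .
$$
Since $\omega_k^*\gamma_kg\in\cD_{\omega_k}$, the infimum over $f$ is $\|D_{\gamma_k}g\|^2$. We
may therefore identify $\cG_{k+1}$ with $\cD_{\gamma_k}$ in such a way that
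\begin{equation}\label{ident}
P_{\cG_{k+1}}D_{L_k}=D_{\gamma_k}P_{\cG_k}.
\end{equation}
For every $k$, let $\rho$ denote the row
$[R_1,\dots,R_n]:\cY_{k+1}\otimes F^2\to\cY_k\otimes F^2$.

\begin{theorem}\label{choice}
For any data set, the formula
$$
\Gamma=\sum_{k=0}^\infty\rho^kEL_kD_{L_{k-1}}\cdots D_{L_0},
$$
with strong convergence, defines a bijection from the set of all choice sequences
onto $\Sol(\Omega)$. Moreover, for $g\in\cG$,
$$
\max_{K\in\cJ^{-1}(\Gamma)}\ip{\Pi(K)g}{g}=\ip{\Upsilon(\Gamma)g}{g}
=\lim_{k\to\infty}\|D_{\gamma_k}\cdots D_{\gamma_0}g\|^2 .
$$
\end{theorem}

\begin{proof}
The operator $\rho$ is an isometry onto $\ker E^*$. It intertwines the $S_i$, and
$\rho E(y_i)_{i=1}^n=\sum_iS_iEy_i$. Hence the contractions
$\Gamma_k:\cU_k\to\cY_k\otimes F^2$ with $E^*\Gamma_k=L_k$ correspond bijectively to the
contractions $\Gamma_{k+1}:\cU_{k+1}\to\cY_{k+1}\otimes F^2$, through
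\begin{equation}\label{step}
\Gamma_k=EL_k+\rho\,\Gamma_{k+1}D_{L_k}.
\end{equation}
Put $\delta_k:=\Gamma_k|_{\cF_k}-E\omega_k-\sum_iS_i\Gamma_k\Omega^{[k]}_{2,i}$.
Substituting \eqref{step}, we get, for $f\in\cF_k$,
\begin{equation}\label{delta}
\delta_kf=\rho\Big(\Gamma_{k+1}D_{L_k}f-EL_k^{(n)}\Omega_2^{[k]}f
-\sum_iS_i\Gamma_{k+1}D_{L_k}\Omega^{[k]}_{2,i}f\Big)=\rho\,\delta_{k+1}D_{L_k}f .
\end{equation}

If $\Gamma_k\in\Sol(\Omega^{[k]})$, then $E^*\Gamma_k$ is a contractive extension of
$\omega_k$. It therefore determines $\gamma_k$, and \eqref{step} determines
$\Gamma_{k+1}$. By \eqref{delta}, $\Gamma_{k+1}\in\Sol(\Omega^{[k+1]})$. So each solution
$\Gamma_0$ produces a choice sequence. Iterating \eqref{step}, we see that $\Gamma_0$ is
the sum of the stated series, because $\ran\rho^k$ is orthogonal to all words of
length less than $k$.

Conversely, given a choice sequence, put
$\Gamma_k:=\sum_{j\ge k}\rho^{j-k}EL_jD_{L_{j-1}}\cdots D_{L_k}$. The terms have
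orthogonal ranges and, on each vector, their squared norms telescope. So the
$\Gamma_k$ are contractions, and they satisfy \eqref{step}. By \eqref{delta},
$\ran\delta_0\subset\bigcap_k\ran\rho^k=\{0\}$. Thus $\Gamma_0$ is a solution, and by
\eqref{step} it produces the given sequence.

The first equality in the last formula is contained in Theorem \ref{main}. For
the second, note that $\|D_\Gamma x\|=\inf_k\|D_{L_k}\cdots D_{L_0}x\|$ and that
$D_{L_k}\cdots D_{L_0}\cF$ is dense in $\cF_{k+1}$. Interchanging two infima, we get
$\ip{\Upsilon(\Gamma)g}{g}=\inf_k\|P_{\cG_{k+1}}D_{L_k}\cdots D_{L_0}g\|^2$. Now apply
\eqref{ident}.
\end{proof}

It remains to ask whether another linear fractional map could always be used in
place of $\cJ$. By a \emph{Redheffer map} on a Schur class $\cS(\cG',\cN)$ we mean
a map
$$
\cR(K)=\Phi_{22}+\Phi_{21}K(I-\Phi_{11}K)^{-1}\Phi_{12},
$$
where the $\Phi_{ij}$ are arbitrary formal power series with bounded operator
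coefficients and $\Phi_{11}(0)=0$. We identify a series with its symbol. The map
$\cJ$ has this form, with $\Phi_{22}=\Theta_c$, $\Phi_{21}=\Xi$,
$\Phi_{12}=P_\cG(I-\sum_iZ_iN_i)^{-1}$, and
$\Phi_{11}=\Phi_{12}[0,Z_1,\dots,Z_n]D_{\Omega^*}$.

\begin{theorem}\label{nogo}
For every $n\ge1$ there is a data set such that no Redheffer map is a bijection
from a Schur class onto $\Sol(\Omega)$.
\end{theorem}

\begin{proof}
Take $\cH=\CC^2$ and $\cX=\CC$, and let $A$, $T$, $C$, $Q$ be zero. Then
$\cD=\CC^{2n}$, and $\Sol(\Omega)$ is the closed unit ball of $\cD\otimes F^2$.
Suppose that $\cR$ maps $\cS(\cG',\cN)$ bijectively onto this ball.

Put $a:=\Phi_{21}(0)$ and $b:=\Phi_{12}(0)\in\cG'$. The constant terms
$\Phi_{22}(0)+aK(0)b$ fill the closed unit ball of $\cD$. By symmetry,
$\Phi_{22}(0)=0$. After rescaling $\Phi_{12}$ and $\Phi_{21}$ we may assume that
$\|b\|=1$. Then $a$ maps the unit ball of $\cN$ onto that of $\cD$, so it is a
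coisometry. We identify $\cD$ with $a^*\cD\subset\cN$.

If $\eta\in\cD$ is a unit vector and $K(0)b=\eta$, then $\cR(K)$ has constant term
$\eta$ and norm at most one. Hence $\cR(K)=\eta$. If $\dim\cG'\ge2$, there would be
several constant contractions $K$ with $Kb=\eta$, since $\dim\cN\ge2$. So we may take
$\cG'=\CC$ and $b=1$. Then $\nu:=\Phi_{12}$ is an invertible scalar series.

For $|\zeta|=1$ we have $\cR(\zeta\eta)=\zeta\eta$. Comparing the terms of degree $0$, $1$,
and $2$ in $\zeta$, we obtain
$$
\Phi_{22}=0,\qquad\Phi_{21}\eta=\eta\nu^{-1},\qquad\Phi_{11}\eta=0 .
$$
Consequently $\cR(K)=\nu^{-1}K\nu$ for $K\in\cS(\CC,\cD)$. Taking $K=\eta Z_i$, we see that
$\nu^{-1}Z_i\nu$ has norm at most one in $F^2$. Its coefficient at $Z_i$ is $1$, so it
equals $Z_i$. Thus $\nu$ commutes with all series, and $\cR(K)=K$ on $\cS(\CC,\cD)$.

The solution $\eta(1+Z_1)/\sqrt2$ is not a Schur function, so $\cN\ne\cD$. Choose a
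unit vector $x\in\cN\ominus\cD$. The function $\zeta\mapsto\cR(\zeta x)$ is holomorphic on
$\DD$ with values in the unit ball. Its derivative at zero, $p:=\Phi_{21}x\nu$,
therefore lies in the unit ball too. By Theorem \ref{popescu}(i),
$p=L(1-\chi)^{-1}$, where $L\in\cS(\CC,\cD)$ and $\chi=\sum_iZ_iM_i\in\cS(\CC,\CC)$. Then
$K:=\frac13\big(x(1-\chi)-L\big)$ is a nonzero Schur function, and
$$
\Phi_{21}K=\tfrac13\nu^{-1}\big(p(1-\chi)-L\big)=0 .
$$
Hence $\cR(K)=0=\cR(0)$, a contradiction.
\end{proof}

\end{document}
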